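# Hamiltonian triangulations of 3-polytopes

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Every convex polygon can be cut along diagonals into a single strip of triangles. Arkin, Held, Mitchell and Skiena [AHMS] studied such strips in connection with fast rendering. Their work led to the following question, which is Problem 29 on the list of Mitchell and O'Rourke.

**Problem** ([AHMS], [MO]). *Does every convex 3-polytope have a triangulation, without new vertices, whose dual graph has a Hamiltonian path?*

We call a triangulation with such a path *Hamiltonian*, and refer to new vertices as *Steiner points*. For polytopes with vertices in general position, the following is known.

1. Coning from a vertex does not always suffice. Chin, Ding and Wang [CDW] found a polytope on 92 vertices for which it fails at every vertex. This obstruction depends only on the combinatorial type.
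2. The answer is positive for at most 20 vertices, as shown by Escalona, Fabila-Monroy and Urrutia [EFU].
3. A polytope on $n$ vertices has a Hamiltonian triangulation with at most $\lfloor (n-2)/2\rfloor$ Steiner points [EFU].

**We do not settle the problem in full.** We solve it for all simple polytopes, and for simplicial polytopes up to combinatorial equivalence. For arbitrary realizations of simplicial polytopes it remains open.

**Main Theorem 1.** *Every simple 3-polytope has a Hamiltonian triangulation without Steiner points.*

**Main Theorem 2.** *Every simplicial 3-polytope is combinatorially equivalent to a polytope that has a Hamiltonian triangulation without Steiner points. Every 3-polytope is combinatorially equivalent to a polytope that has a Hamiltonian triangulation with at most one Steiner point.*

In particular, in contrast with (1), no simplicial counterexample can be recognized from its combinatorial type. For the proof, we use a theorem of Tutte to find a strip in the boundary that misses only isolated triangles. We then realize the polytope so that each missed triangle is almost coplanar with a neighboring facet. In such a realization, one bistellar flip per missed triangle completes the path.

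For arbitrary realizations, we improve on (3).

**Main Theorem 3.** *Every 3-polytope on $n$ vertices has a Hamiltonian triangulation with at most $\lfloor 2(n-2)/5\rfloor$ Steiner points.*

The three theorems are proved in Sections 2, 3 and 4, respectively.

### 1.1 Set-up

Triangulations are geometric simplicial complexes, and all our Steiner points lie in the interior. By Steinitz's theorem [SR], the graphs of 3-polytopes are the simple 3-connected planar graphs. We identify the faces of such a graph with the facets of a realization.

Let $\mathcal B$ be a set of facets of a 3-polytope $P$. An edge is *outer* if it lies in exactly one facet of $\mathcal B$. A point $p$ is an *apex* for $\mathcal B$ if it lies strictly beneath the facets in $\mathcal B$ and strictly beneath no others. In this case, the pyramids with apex $p$ over the facets in $\mathcal B$ subdivide $\operatorname{conv}(P\cup\{p\})$.

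**Definition 1.1** (Tours). A *tour* of $\mathcal B$ is a nonempty set of edges of facets in $\mathcal B$, called the *crossed* edges, with the following properties.

- Every facet in $\mathcal B$ has an even number of crossed edges. It is *visited* if this number is positive, and *missed* otherwise.
- Any two visited facets are joined by a sequence of visited facets in which consecutive ones share a crossed edge.
- Exactly two outer edges are crossed, unless $\mathcal B$ consists of all facets. In the latter case, the tour is *closed*.

A *strip* is a sequence of distinct triangles $t_1,\dots,t_N$ together with edges $g_0,\dots,g_N$, the *gates*, such that $g_{i-1}$ and $g_i$ are distinct sides of $t_i$.

**Lemma 1.2** (From tours to strips). *Given a tour, the visited facets can be triangulated without new vertices so that all their triangles form one strip. The edges of $P$ that are gates are exactly the crossed edges. If the tour is not closed, then $g_0$ and $g_N$ are its two outer edges.*

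*Proof.* We begin with the standard argument for non-crossing Euler tours. In each visited facet, join the midpoints of the crossed edges in pairs by disjoint arcs. The arcs combine to disjoint curves, at most one of which is not closed. Choose the pairings so that the number of curves is minimal.

Suppose there are several curves. By connectivity, some facet has crossed edges $e,f$ that lie on different curves and are consecutive among its crossed edges. Pair $e$ with $f$, and pair their former partners with each other. The arcs can still be drawn disjointly, and the two curves merge, a contradiction. So there is just one curve.

If a polygon contains several pairs, choose one that has no other pair on one of its sides, and cut it off along a diagonal. This is possible because both parts receive at least two sides of the polygon. Repeating this, we obtain polygons with one pair $\{e,f\}$ each.

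If such a polygon is not a triangle, then $e$ has a neighboring side other than $f$. Cut off the triangle spanned by this side and $e$, and continue with the new diagonal in place of $e$. This gives a strip from $e$ to $f$. Concatenating these strips along the curve proves the lemma. ∎

Coning a strip from an apex gives a sequence of tetrahedra in which consecutive ones share a triangle. Hence we have the following.

**Corollary 1.3.** *Let $p$ be a vertex of $P$. If the facets not containing $p$ have a tour that misses none of them, then $P$ has a Hamiltonian triangulation without Steiner points.*

## 2. Simple polytopes

For a simple polytope, we start with a short tour and enlarge it along triangles of the dual graph. This way of enlarging is familiar from the theory of spanning Eulerian subgraphs, cf. [Ca].

**Proof of Main Theorem 1.** We may assume that $P$ is not a tetrahedron. The dual graph $G$ of its boundary is then a plane triangulation on at least five vertices.

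Some edge of $G$ lies in no non-facial 3-cycle. This is clear if there are no such cycles. Otherwise, take an innermost one and any edge at a vertex inside it. Call the edge $zx$, and let $xyz$ be a face containing it. We redraw $G$ with $xyz$ as the outer face.

Let $p$ be the vertex of $P$ dual to $xyz$, and let $\mathcal B$ be the set of facets not containing $p$. These are the vertices of the graph $H:=G-\{x,y,z\}$. It is connected, since a facial cycle does not separate a 3-connected plane graph. Let $xyu$ and $yzw$ be the inner faces at $xy$ and $yz$. We claim:

*An edge $rs$ of $H$ that lies in no 3-cycle of $H$ lies on every path from $u$ to $w$ in $H$.*

Indeed, the third vertices of the two faces at $rs$ are distinct elements of $\{x,y,z\}$. They are not $z$ and $x$, for otherwise $zxr$, $zxs$ and $zxy$ would be three faces at $zx$. By symmetry, we may assume they are $x$ and $y$.

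The discs bounded by $xyr$ and $xys$ are nested, say with $r$ inside $xys$. The region between them consists of the faces $xrs$ and $yrs$. Hence $rs$ is the only edge of $H$ that leaves the closed disc bounded by $xyr$. This disc contains $u$. It does not contain $w$, because $w$ is adjacent to $z$ and so is not strictly inside $xys$. This proves the claim.

Now choose a path from $u$ to $w$ in $H$, of length zero if $u=w$. The edges of $P$ dual to this path and to $xu$ and $zw$ form a tour of $\mathcal B$.

As long as some facet is missed, choose an edge $mv$ of $H$ with $m$ missed and $v$ visited. It is not on the initial path, so by the claim it lies in a 3-cycle $mvv'$ of $H$. Replace the tour by its symmetric difference with the three edges of $P$ dual to this cycle.

All parities are preserved. The edges dual to $mv$ and $mv'$ are added, so connectivity is preserved even if the edge dual to $vv'$ is removed. Every visited facet stays visited, and $m$ is now visited too. We eventually reach a tour that misses nothing, and Corollary 1.3 applies. ∎

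## 3. Hamiltonian triangulations up to combinatorial equivalence

The graph $\Gamma$ of a 3-polytope is *prime* if each of its 3-cycles bounds a face. For prime graphs, we first find a suitable tour (Section 3.1), then a realization adapted to it (Section 3.2), and finally the triangulation (Section 3.3). The general case is obtained by gluing.

### 3.1 Good tours

Recall that a *bridge* of a cycle $J$ in a graph $G$ is either a chord of $J$, or a component of $G-V(J)$ together with the edges joining it to $J$. Its *attachments* are its vertices on $J$.

**Theorem 3.1** (Tutte [Tu1, Thm. I]). *Let $G$ be a 2-connected plane graph, and let $e,e'$ be distinct edges of a common face. Then there is a cycle $J$ through $e$ and $e'$ such that every bridge of $J$ has at most three attachments, and every bridge containing an edge of a face incident to $e$ has two attachments.*

It is classical that in a cyclically 4-edge-connected cubic graph such a cycle misses only isolated vertices, cf. [GM]. We need the following refinement.

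**Definition 3.2** (Good tours). A tour of $\mathcal B$ is *good* if

- **(G1)** every missed face is a triangle, and no two missed faces share an edge,
- **(G2)** every missed face has at most one outer edge, and
- **(G3)** every vertex of a missed face is incident to at least two edges of $\Gamma$ that lie in no missed face.

**Proposition 3.3.** *Let $\Gamma$ be prime.*

- **(a)** *The set of all faces has a good tour.*
- **(b)** *If $e,e'$ are distinct sides of a triangular face $t_0$, then the set of all faces other than $t_0$ has a good tour with outer edges $e,e'$.*
- **(c)** *If all faces are triangles, then for some vertex $p$ the set of faces not containing $p$ has a good tour.*

*Proof.* **Step 1: a closed tour satisfying (G1).** Let $\Delta$ be obtained from $\Gamma$ by placing a vertex in each non-triangular face and joining it to all vertices of that face. The faces of $\Gamma$ are bounded by induced cycles, so $\Delta$ is again prime.

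Apply Theorem 3.1 to the cubic graph $G$ dual to $\Delta$. In case (b), prescribe the edges dual to $e$ and $e'$. Otherwise, prescribe any two adjacent edges.

Let $K$ be a component of $G-V(J)$. Each vertex of $J$ has only one edge outside $J$, so at most three edges leave $K$. Both $K$ and its complement are connected. Hence these edges are dual to a 3-cycle of $\Delta$, which bounds a face. Since the complement of $K$ contains $J$, the component $K$ is a single vertex. Thus no two triangles of $\Delta$ avoided by $J$ are adjacent.

It follows that $J$ meets every non-triangular face of $\Gamma$, and is not confined to one of them. So the edges of $\Gamma$ crossed by $J$ form a closed tour satisfying (G1).

In case (b), the edge of $G$ dual to the third side of $t_0$ shares a face with the edge dual to $e$. Its bridge therefore has two attachments, and is a chord. Hence no missed face shares an edge with $t_0$.

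**Step 2: property (G3).** Suppose a vertex $a$ of a missed face is incident to at most one crossed edge. In case (b), suppose also that $a\notin t_0$. Replace the tour by its symmetric difference with the set of edges at $a$.

Parities are preserved. Afterwards all faces at $a$ are visited, and they are connected through crossed edges at $a$. By (G1), one of them was visited before. So the result is a closed tour whose missed faces form a proper subset of the previous ones.

Repeat this as long as possible. Crossed edges lie in no missed face, and in case (b) neither do the sides of $t_0$. Hence the final tour satisfies (G3).

This proves (a). It also proves (b): the tour crosses only the sides $e,e'$ of $t_0$, so it remains connected when $t_0$ is removed.

**Step 3: the vertex $p$.** In case (c), every visited face has two crossed edges, so the visited faces form a cycle in the dual graph. Let $U$ be the graph formed by the uncrossed edges. It has at least one edge.

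A cycle of $U$ has all visited faces on one side. By (G1), its other side is a single missed triangle. Thus every block of $U$ is an edge or the boundary of a missed triangle. Choose a vertex $p$ that lies in exactly one block.

The uncrossed edges at $p$ are either a single edge or two sides of a missed triangle. In both cases, the visited faces at $p$ form one subpath of the dual cycle. Removing the faces at $p$ therefore leaves a tour of the remaining faces, and it satisfies (G1) and (G3).

If a missed face had two outer edges, their common vertex would have degree three. But (G3) forces degree at least four. So (G2) holds. ∎

### 3.2 Flattening the missed triangles

We use the graph case of Tutte's triangle lemma.

**Lemma 3.4** (Tutte [Tu2], cf. [Ox, Lem. 8.7.7]). *Let $t$ be a 3-cycle of a simple 3-connected graph, and assume that its vertices have degree at least four. Then at least two edges of $t$ have the property that their individual deletion leaves a 3-connected graph.*

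We also need that the vertex–facet incidences of a 3-polytope can be perturbed independently. This fact underlies Steinitz's computation of the dimension of the realization space [SR]. We include the short proof.

**Lemma 3.5.** *Let $Q$ be a 3-polytope with the origin in its interior, with vertices $x_v$ and facet planes $\langle h_F,\cdot\rangle=1$. Then the map*
$$\big((x_v)_v,(h_F)_F\big)\longmapsto\big(\langle h_F,x_v\rangle\big)_{v\in F}$$
*is a submersion at the point given by $Q$.*

*Proof.* A linear dependence $(\lambda_{vF})$ among the differentials satisfies $\sum_{v\in F}\lambda_{vF}x_v=0$ for each $F$, and $\sum_{F\ni v}\lambda_{vF}h_F=0$ for each $v$. Any three vertices of a facet are linearly independent. By polarity, so are the vectors $h_F$ of any three facets at a vertex.

Hence the support of a nonzero dependence is a subgraph of the vertex–facet incidence graph with minimum degree at least four. This contradicts Euler's formula, since that graph is simple, planar and bipartite. ∎

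Now fix $\Gamma$, $\mathcal B$ and a good tour as in Proposition 3.3.

**Deleting edges.** We treat the missed triangles one at a time, and delete one side of each. By (G1), a missed triangle $t$ is still a face when its turn comes. By (G3), its vertices still have degree at least four. By Lemma 3.4 and (G2), it has a side that is not outer and whose deletion preserves 3-connectivity.

Delete this side. We call it the *hinge* of $t$, and we call the opposite vertex the *tip* of $t$. The face of $\Gamma$ across the hinge is a visited face in $\mathcal B$.

Let $P_0$ be a realization of the final graph, with the origin in its interior. Each facet of $P_0$ has the form $F^+$, where $F$ is a face of $\Gamma$ that is not missed, and $F^+$ consists of $F$ and the missed triangles hinged to it. The hinges are diagonals of the convex polygon $F^+$.

**Folding along the hinges.** By Lemma 3.5, for small $\varepsilon>0$ we can move the vertices and planes of $P_0$ so that
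$$\langle h_{F^+},x_v\rangle=\begin{cases}1 & \text{if } v \text{ is a vertex of } F,\\ 1-\varepsilon & \text{if } v \text{ is the tip of a triangle hinged to } F,\end{cases}$$
with displacements that tend to zero with $\varepsilon$. Let $P_\varepsilon$ be the convex hull of the moved vertices.

**Lemma 3.6.** *For small $\varepsilon>0$, the polytope $P_\varepsilon$ realizes $\Gamma$.*

*Proof.* The vertices of each face of $\Gamma$ are coplanar, and by continuity they form a convex polygon in the correct cyclic order. It suffices to show that all other vertices lie strictly beneath its plane. The polygons are then facets, and since they form a closed surface, they are all the facets.

For a face contained in $F^+$, the vertices outside $F^+$ lie strictly beneath it by continuity. The tips in $F^+$ lie strictly beneath $F$ by construction.

It remains to consider a triangle $t$ hinged to $F$. Its tip lies beneath $F$, so on the opposite side of the hinge the plane of $t$ passes strictly above the plane of $F$. All vertices of $F^+$ outside $t$ lie on that side, and they lie on or beneath the plane of $F$. So they lie strictly beneath $t$. ∎

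### 3.3 Absorbing the missed triangles

Choose an apex $p$ for $\mathcal B$ as follows:

- in case (a), an interior point of $P_0$;
- in case (b), a point strictly beyond $t_0$ and strictly beneath all other facets of $P_0$;
- in case (c), the vertex $p$, which moves with $\varepsilon$.

No hinge is outer, so the faces outside $\mathcal B$ are facets of $P_0$. The point $p$ lies strictly beneath all the remaining facets of $P_0$. Hence, for small $\varepsilon$, it is an apex for $\mathcal B$ in $P_\varepsilon$.

**Proposition 3.7.** *For small $\varepsilon>0$, the polytope $\operatorname{conv}(P_\varepsilon\cup\{p\})$ has a Hamiltonian triangulation whose vertices are $p$ and the vertices of $P_\varepsilon$. In case (b), the first and last tetrahedra of the path have the triangles $p*e$ and $p*e'$ as faces, respectively.*

*Proof.* Triangulate the visited facets by Lemma 1.2, and cone all triangles, including the missed ones, from $p$. The cones over the strip form a path in the dual graph. The only tetrahedra not on it are the cones over the missed triangles.

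Let $abc$ be a missed triangle with hinge $ab$ and tip $c$, hinged to $F$. Let $abx$ be the triangle of the strip in $F$ that contains the hinge. The hinge is not crossed, so the gates of $abx$ are $ax$ and $bx$. In particular, different missed triangles are assigned different triangles of the strip.

For $\varepsilon=0$, the points $a,c,b,x$ form a convex quadrilateral in a plane that does not contain $p$. So for small $\varepsilon>0$, the segment $cx$ meets the plane of $p,a,b$ in a point close to the relative interior of $ab$. This point lies strictly beneath $F$, because $c$ does and $x\in F$. Since $p$ also lies beneath $F$, the point is in the relative interior of the triangle $pab$.

Thus $pabc\cup pabx$ is a convex bipyramid over $pab$. We replace these two tetrahedra by
$$pacx,\qquad abcx,\qquad pbcx .$$
The boundary of the bipyramid is unchanged. In the order listed, the new tetrahedra form a path from the triangle $pax$ to the triangle $pbx$. We insert this path in place of $pabx$.

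The bipyramids have disjoint interiors, so we can do this for all missed triangles at once. The resulting path is Hamiltonian. ∎

### Conclusion of proof

We glue prime polytopes by the usual projective construction of connected sums, cf. [RG, Sec. 3.2]. When the attached polytope is a tetrahedron, the change to the triangulation is the insertion of a vertex of degree three used in [EFU].

**Proof of Main Theorem 2.** We use induction on the number of vertices of the graph $\Gamma$. If $\Gamma$ is prime, apply Proposition 3.7. Case (a) uses one Steiner point. If all faces are triangles, case (c) uses none.

If $\Gamma$ is not prime, an innermost non-facial 3-cycle splits it into two smaller graphs of 3-polytopes, $\Gamma'$ and $\Gamma''$, with $\Gamma''$ prime. The cycle bounds a face $t$ of each. If all faces of $\Gamma$ are triangles, the same holds for $\Gamma'$. By induction, $\Gamma'$ has a realization $P'$ with a Hamiltonian triangulation $T'$ that has the allowed number of Steiner points.

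The facet $t$ lies in a unique tetrahedron $x*t$ of $T'$. Choose distinct sides $e,e'$ of $t$ such that the Hamiltonian path enters and leaves $x*t$ only through $x*e$ and $x*e'$.

Apply Proposition 3.7, case (b), to $\Gamma''$, $t$, $e$ and $e'$. We obtain a realization $P''$, an apex, and a Hamiltonian triangulation $T''$ of their convex hull. After an affine map, the two copies of $t$ agree and the apex is $x$.

Take $x$ as the origin, and let $\ell$ be the linear function that equals $1$ on $t$. For $0<\delta\le 1$, consider the projective map
$$\varphi_\delta(y)=\frac{y}{(1-\delta)\,\ell(y)+\delta}.$$
Its denominator is positive on the halfspace $\ell\ge 0$, which contains $T''$. It fixes $x$ and every point of $t$.

As $\delta\to0$, the images of the vertices of $P''$ outside $t$ stay beyond $t$ and converge to relative interior points of $t$. The planes of the facets of $\varphi_\delta(P'')$ converge to the plane of $t$, since no facet plane of $P''$ contains $x$.

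So for small $\delta$, the vertices of either polytope outside $t$ lie strictly beneath all facets of the other polytope except $t$. Hence $P'\cup\varphi_\delta(P'')$ is a convex polytope with graph $\Gamma$.

Finally, replace the tetrahedron $x*t$ of $T'$ by $\varphi_\delta(T'')$. The three faces of $x*t$ that contain $x$ are faces of $\varphi_\delta(T'')$, so the result is a triangulation. It has no additional Steiner point. The Hamiltonian path of $T''$ runs between $x*e$ and $x*e'$, so it can take the place of $x*t$ in the path of $T'$. ∎

## 4. Few Steiner points for every realization

We follow the strategy of [EFU], which parallels that of Gopi and Eppstein [GE] for surfaces: cover the dual graph by disjoint cycles, and spend one Steiner point to merge two of them. The improvement comes from starting with longer cycles.

**Theorem 4.1** (Kaiser & Škrekovski [KS]). *Every bridgeless cubic graph has a 2-factor that meets every inclusion-minimal edge cut of size three or four.*

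**Lemma 4.2** (cf. [EFU]). *Suppose the dual graph of a triangulation of a 3-polytope has a 2-factor with $k\ge2$ cycles. Then one Steiner point can be added so that the dual graph has a 2-factor with $k-1$ cycles.*

*Proof.* The dual graph is connected, so some triangle is shared by tetrahedra $\sigma,\tau$ on different cycles. Subdivide it stellarly.

Then $\sigma$ splits into mutually adjacent tetrahedra $\sigma_1,\sigma_2,\sigma_3$, each containing one of its other three faces. Likewise $\tau$ splits into $\tau_1,\tau_2,\tau_3$, with $\sigma_i$ adjacent to $\tau_i$.

After relabeling, the cycle through $\sigma$ used the faces now in $\sigma_1,\sigma_2$. The cycle through $\tau$ used those in $\tau_1,\tau_2$ or those in $\tau_1,\tau_3$.

- In the first case, use the paths $(\sigma_1,\tau_1)$ and $(\sigma_2,\sigma_3,\tau_3,\tau_2)$.
- In the second case, use the paths $(\sigma_1,\sigma_3,\tau_3)$ and $(\sigma_2,\tau_2,\tau_1)$.

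In either case, the two paths cover all six tetrahedra and join the two cycles into one. ∎

**Proof of Main Theorem 3.** For $n=4$ there is nothing to prove, so let $n\ge5$. Triangulate the facets without new vertices, and cone the boundary from one interior Steiner point. The dual graph is cubic and 3-connected, and has $2n-4\ge 6$ vertices. Choose a 2-factor as in Theorem 4.1.

Suppose it has a cycle of length at most four. By 3-connectivity, the edges leaving this cycle form an inclusion-minimal cut of size three or four. This cut avoids the 2-factor, a contradiction.

Hence the 2-factor has $k\le (2n-4)/5$ cycles. Applying Lemma 4.2 a total of $k-1$ times gives a Hamiltonian cycle, with $k$ Steiner points in all. ∎

## 5. Some remarks

**Remark 5.1.** A triangulation of a simplicial polytope survives small motions of the vertices. So the first part of Main Theorem 2 holds on a nonempty open subset of the realization space. In particular, the vertices can be chosen rational and in general position.

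**Remark 5.2.** The choice of realization is needed for the flip in Proposition 3.7. In a prescribed realization, all three quadrilaterals formed by a missed triangle and one of its neighbors may be non-convex as seen from the apex. Then none of the three flips is available, and Theorem 3.1 gives no means of forcing the tour through all such triangles. This is where our argument stops short of the full problem.
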